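\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\ip}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\pr}{pr}

\title{\bfseries Geodesics and the period map of $G_2$-moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

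\begin{abstract}
\noindent Let $\M$ be the moduli space of torsion-free $G_2$-structures on a compact
$7$-manifold with $b^1=0$. Langlais proved that the period map $\Phi:\M\to\Dom$ is
totally geodesic exactly when the Yukawa coupling is parallel, and that $\M$ is then
locally symmetric and nonpositively curved. We give a short proof without coordinates.
Along a curve in $\M$, the period moves under an infinitesimal linear transformation
which commutes with the connection matrix of $\M$. The ordinary and covariant
derivatives of this transformation therefore agree, and this implies the criterion.
We also give short proofs of the horizontality of $\Phi$ and of Langlais's formula for
the fourth derivative of the potential.
\end{abstract}

\tableofcontents

\section{Introduction and motivation}

The geometry of a moduli space of Calabi--Yau threefolds can be read from the way the
Hodge decomposition moves inside a fixed cohomology group, that is, from the period
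map of Griffiths \cite{griffiths}. A compact $G_2$-manifold $M$ has no complex
structure, but its cohomology also splits into types. One may ask how much of the
geometry of its moduli space $\M$ is recorded by this splitting.

By a theorem of Joyce \cite{joyce96}, $\M$ is locally diffeomorphic to $H^3(M)$.
Hitchin \cite{hitchin} studied the volume as a function on $\M$. When $b^1(M)=0$, the
Hessian of $\F=-3\log\Vol$ is the volume-normalised $L^2$-metric $\G$
\cite{gy,kl}. Half the third derivative of $\F$ is the Yukawa coupling $\Xi$, which
determines the curvature of $\G$.

Langlais \cite{langlais} (see also the thesis \cite{thesis}) used the splitting of
$H^3(M)\oplus H^4(M)$ to define a period map $\Phi$ from $\M$ to a Riemannian
homogeneous space $(\Dom,g_\Dom)$. The main theorem of that paper says that $\Phi$ is
totally geodesic if and only if $\Xi$ is parallel, and describes $\G$ in that case. Its
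proof passes through a Riemannian submersion to the symmetric space of inner products
on $H^3(M)$. It takes the Christoffel symbols of that space, expands the pulled-back
connection in derivatives of $\F$ up to order four, and regroups the terms. It then
constructs a complement to $T\M$ in the ambient tangent bundle.

Here we prove the same theorem without these steps. Let $K$ be the difference between
the Levi-Civita connection $\nabla$ of $\G$ and the flat connection. We observe that
$d\Phi(X)$ is the infinitesimal action of the self-adjoint endomorphism
\[
  A_X=-K_X+\tfrac16\,d\F(X)\Id
\]
of $H^3(M)$. For a curve $c$ in $\M$, the acceleration of $\Phi\circ c$ is then given by
the ordinary derivative of $A_{\dot c}$. Since $A_{\dot c}$ commutes with $K_{\dot c}$,
this is also its covariant derivative, which along a geodesic is
$-(\nabla_{\dot c}K)_{\dot c}$. Both directions of the criterion follow from this.

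The theorems below are due to Langlais; our contribution is to their proofs. We keep
from \cite{langlais} the idea of obtaining the converse by contracting with the class
$[\varphi]$. The identities of \S\ref{ss:yukawa} are standard in Hessian geometry
\cite{shima,hildebrand}, and Lemma \ref{lem:acc} rests on the classical criterion for
an orbit of isometries to be a geodesic (see \cite{kv}). We prove these facts where
they are needed. A close relative of $\Phi$ is the Blaschke lift of a hyperbolic affine
sphere, shown to be harmonic by Labourie \cite{labourie} for surfaces and by Rungi
\cite{rungi} in all dimensions. Rungi also works with a horizontal map into a
homogeneous bundle over the space of inner products.

\subsection*{Organisation of the paper}

Section \ref{s:background} lists the facts we take from $G_2$-geometry, all of which
predate \cite{langlais}. Section \ref{s:derivatives} treats the derivatives of the
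potential. Section \ref{s:periods} treats the period map and proves the main result,
Theorem \ref{thm:main}. Its proof does not use \S\ref{ss:fourth}. That part is included
in order to recover the Hodge-theoretic meaning of the condition $\nabla\Xi=0$. No
result of \cite{langlais} is assumed.

\section{Background on $G_2$-geometry}\label{s:background}

General references for this section are \cite[Ch.~10]{joyce00} and \cite{hitchin,kl}.

\subsection{Positive forms}

A positive $3$-form $\varphi$ on $\R^7$ determines, equivariantly under $GL_+(7)$, an
inner product with $|\varphi|^2=7$, a volume form $\mu$, a Hodge star $*$, and an
orthogonal splitting $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$ with
$\Lambda^3_1=\R\varphi$. Write $\pi_1,\pi_7,\pi_{27}$ for the projections and
$\Theta=*\varphi$. Under a variation $\dot\varphi=\eta$,
\begin{equation}\label{eq:variation}
  \dot\mu=\tfrac13\,\eta\wedge\Theta,\qquad
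  \dot\Theta=*\bigl(\tfrac43\pi_1\eta+\pi_7\eta-\pi_{27}\eta\bigr).
\end{equation}
An endomorphism $h$ acts on forms by
$h\cdot\alpha=\frac{d}{dt}\big|_{0}(e^{th})^*\alpha$, and this action is self-adjoint
if $h$ is. The map $h\mapsto h\cdot\varphi$ has kernel $\mathfrak g_2$. It sends the
skew endomorphisms onto $\Lambda^3_7$, the scalars onto $\Lambda^3_1$, and the
trace-free self-adjoint endomorphisms isomorphically onto $\Lambda^3_{27}$.

\subsection{Moduli spaces}

Throughout, $M$ is a compact connected oriented $7$-manifold with $b^1(M)=0$ which
admits torsion-free $G_2$-structures. Put $V=H^3(M;\R)$, and identify $H^4(M;\R)$ with
$V^*$ by the cup product. Let $\M$ be the space of torsion-free $G_2$-structures modulo
the diffeomorphisms acting trivially on $V$, and let $\M_1\subset\M$ be the locus of
unit volume. All our arguments are local on $\M$, so they apply equally to the quotient
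by diffeomorphisms isotopic to the identity.

For a torsion-free $\varphi$ and $X\in V$, let $\eta_X$ be the harmonic representative
of $X$. We use two standard facts.
\begin{itemize}
\item Since $b^1(M)=0$, each $\eta_X$ is the sum of a constant multiple of $\varphi$
and a harmonic form of type $27$.
\item The map $x:\M\to V$, $\varphi\mapsto[\varphi]$, is a local diffeomorphism. Each
tangent vector $X\in V$ at $\varphi$ is represented by a smooth path $\varphi_t$ of
torsion-free structures with $\varphi_0=\varphi$ and $\dot\varphi_0=\eta_X$
\cite[Th.~C and its proof]{joyce96}.
\end{itemize}
Thus $T\M=\M\times V$, and ordinary differentiation of $V$-valued functions is a flat
torsion-free connection $D$. We also view $x$ as a vector field, with $D_Xx=X$. Define
\[
  q(X,Y)=\int_M\eta_X\wedge*\eta_Y,\qquad \F=-3\log\Vol,\qquad
  \G=\frac{q}{\Vol}=e^{\F/3}q .
\]
As a map $V\to V^*$, the form $q$ is given by $qX=[*\eta_X]$. The following identities
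are well known \cite{gy,kl}:
\begin{equation}\label{eq:hessian}
  \G(x,x)=7,\qquad d\F=-\G(x,\cdot),\qquad Dd\F=\G .
\end{equation}
The first is $|\varphi|^2=7$. For the others, note that
$\pi_1\eta_X=\frac17\G(x,X)\varphi$ and $qx=[\Theta]$, so that \eqref{eq:variation}
gives $D_X\Vol=\frac13q(x,X)$ and $D_X(qx)=\frac13\G(x,X)\,qx-qX$. Hence
$d\F=-qx/\Vol$ and $D_Xd\F=qX/\Vol$.

\section{Derivatives of the potential}\label{s:derivatives}

In \S\ref{ss:yukawa} we draw some formal consequences of \eqref{eq:hessian}. In
\S\ref{ss:fourth} we express the third and fourth derivatives of $\F$ as integrals
over $M$.

\subsection{The Yukawa coupling and curvature}\label{ss:yukawa}

The \emph{Yukawa coupling} is the symmetric cubic form
$\Xi=\frac12D^3\F=\frac12D\G$. Define self-adjoint endomorphisms $K_X$ by
$\G(K_XY,Z)=\Xi(X,Y,Z)$. The connection
\[
  \nabla=D+K
\]
is torsion-free and preserves $\G$, so it is the Levi-Civita connection. Its curvature
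is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

\begin{lem}\label{lem:basic}
\textup{(i)} The form $d\F$ is parallel, $K_Xx=-X$, and $(\nabla_YK)_X\,x=0$.

\textup{(ii)} The tensor $\nabla\Xi$ is fully symmetric, and $R(X,Y)=-[K_X,K_Y]$.
\end{lem}

\begin{proof}
Applying $D_X$ to $d\F=-\G(x,\cdot)$ gives $X=-2K_Xx-X$. Thus $K_Xx=-X$, which says
that $\nabla x=0$. Hence $d\F$ is parallel, and the covariant derivative of the
identity $K_Xx=-X$ is $(\nabla_YK)_X\,x=0$.

The flatness of $D=\nabla-K$ reads
\[
  R(X,Y)+[K_X,K_Y]=(\nabla_XK)_Y-(\nabla_YK)_X .
\]
The left side is skew and the right side is self-adjoint, so both vanish.
\end{proof}

\begin{prop}\label{prop:curv}
If $\nabla\Xi=0$, then $\G$ is locally symmetric and has nonpositive sectional
curvature.
\end{prop}

\begin{proof}
Since $K$ is parallel, so is $R$, and the Ricci identity gives
$K_{R(Y,X)X}=[R(Y,X),K_X]$. Let $Y\ne0$ be an eigenvector of the self-adjoint operator
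$R(\cdot,X)X$, with eigenvalue $\lambda$. The endomorphism $S=R(Y,X)=[K_X,K_Y]$ is
skew, so
\[
  \lambda\tr(K_Y^2)=\tr([S,K_X]K_Y)=\tr(S^2)\le0 .
\]
As $K_Y$ is self-adjoint and $K_Yx=-Y\neq0$, we get $\lambda\le0$.
\end{proof}

\subsection{The third and fourth derivatives}\label{ss:fourth}

For a torsion-free $\varphi$, put $m=\mu/\Vol$ and
$\ip{\alpha,\beta}=\int_M\langle\alpha,\beta\rangle\,m$. Let $h_X$ be the self-adjoint
section of $\End(TM)$ with $h_X\cdot\varphi=\eta_X$. Its trace is constant, because
$\pi_1\eta_X$ is a constant multiple of $\varphi$. Let $J$ be the operator equal to $1$
on co-exact forms, $-1$ on exact forms and $0$ on harmonic forms. In terms of the Green
operator, $J=G_\Delta(d^*d-dd^*)$. Set
\[
  \E(X,Y,Z,W)=2\ip{J(h_W\cdot\eta_Z),\,h_X\cdot\eta_Y}.
\]

\begin{thm}[{\cite[Prop.~3.4 and Th.~3.7]{langlais}}]\label{thm:fourth}
For all $X,Y,Z,W\in V$,
\begin{align}
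  \Xi(X,Y,Z)&=-\ip{h_X\cdot\eta_Y,\eta_Z},\label{eq:third}\\
  2(\nabla_W\Xi)(X,Y,Z)&=\E(X,Y,Z,W)+\E(Z,X,Y,W)+\E(Z,Y,X,W).\label{eq:fourth}
\end{align}
In linear coordinates on $V$, the second identity is
\[
  \F_{abcd}=\tfrac12\G^{kl}(\F_{abk}\F_{cdl}+\F_{ack}\F_{bdl}+\F_{adk}\F_{bcl})
  +\E_{abcd}+\E_{cabd}+\E_{cbad}.
\]
\end{thm}

We use bundle automorphisms to hold the $G_2$-structure fixed, as in Uhlenbeck's trick
for the Ricci flow \cite{hamilton}. This avoids differentiating $h_X$, the
codifferential or the Laplacian. The symmetry argument that opens the proof is that of
\cite[Cor.~2.4]{langlais}.

\begin{proof}
Define a trilinear form $C_\varphi$ on $\Lambda^3_1\oplus\Lambda^3_{27}$ by
\[
  C_\varphi(h_1\cdot\varphi,h_2\cdot\varphi,h_3\cdot\varphi)
  =\langle h_1\cdot(h_2\cdot\varphi),h_3\cdot\varphi\rangle,
  \qquad h_i\text{ self-adjoint}.
\]
It is symmetric in the last two arguments because $h_1$ acts self-adjointly. It is
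symmetric in the first two because $[h_1,h_2]\cdot\varphi\in\Lambda^3_7$. It depends
equivariantly on $\varphi$.

Take a path $\varphi_t$ of torsion-free structures through $\varphi$ with
$\dot\varphi=\eta_W$; dots denote derivatives at $t=0$. The inverse function theorem,
applied fibrewise to $k\mapsto(e^k)^*\varphi$ on $\mathfrak g_2^\perp$, gives
automorphisms $p_t$ of $TM$ with $p_t^*\varphi=\varphi_t$, $p_0=\Id$ and $\dot p=h_W$.
Since $\dot\mu=\tr(h_W)\mu$ and the trace is constant, $\dot m=0$. By equivariance, for
fixed forms $\alpha,\beta$,
\begin{equation}\label{eq:ipdot}
  \tfrac{d}{dt}\big|_0\ip{\alpha,\beta}_t
  =\tfrac{d}{dt}\big|_0\ip{(p_t^{-1})^*\alpha,(p_t^{-1})^*\beta}
  =-2\ip{h_W\cdot\alpha,\beta}.
\end{equation}

The harmonic representatives $\eta_{Z,t}$ of a fixed class $Z$ depend smoothly on $t$,
and $\dot\eta_Z$ is exact. Differentiating $\G(Z,Y)=\ip{\eta_{Z,t},\eta_{Y,t}}_t$ with
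\eqref{eq:ipdot} therefore gives $\Xi(W,Z,Y)=-\ip{h_W\cdot\eta_Z,\eta_Y}$. This is
\eqref{eq:third}, and it says that the harmonic part of $h_W\cdot\eta_Z$ is
$-\eta_{K_WZ}$. Differentiating $\ip{\eta_{Z,t},d\beta}_t=0$ for all $2$-forms $\beta$
shows that the exact part of $h_W\cdot\eta_Z$ is $\frac12\dot\eta_Z$. Hence
$\zeta_{Z,t}=(p_t^{-1})^*\eta_{Z,t}$ satisfies
\begin{equation}\label{eq:zetadot}
  \dot\zeta_Z=\dot\eta_Z-h_W\cdot\eta_Z=\eta_{K_WZ}-J(h_W\cdot\eta_Z).
\end{equation}

For every $t$, the forms $\zeta_{X,t},\zeta_{Y,t},\zeta_{Z,t}$ are sections of the fixed
bundle $\Lambda^3_1\oplus\Lambda^3_{27}$ of $\varphi$, and \eqref{eq:third} at
$\varphi_t$ reads
\[
  \Xi_t(X,Y,Z)=-\int_M C_\varphi(\zeta_{X,t},\zeta_{Y,t},\zeta_{Z,t})\,m_t .
\]
So $(D_W\Xi)(X,Y,Z)$ is a sum of three terms, one for each argument. By
\eqref{eq:zetadot}, the term belonging to $Z$ is
\[
  -\ip{h_X\cdot\eta_Y,\dot\zeta_Z}=\Xi(X,Y,K_WZ)+\tfrac12\E(X,Y,Z,W).
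\]
The other two have the same form, by the symmetry of $C_\varphi$. Passing from $D_W\Xi$
to $\nabla_W\Xi$ removes the three terms containing $K_W$ and leaves \eqref{eq:fourth}.
The coordinate form follows from $\Xi_{abc}=\frac12\F_{abc}$ and
$K^k_{ab}=\frac12\G^{kl}\F_{abl}$.
\end{proof}

\section{The period map}\label{s:periods}

We recall the definition of $\Phi$ in \S\ref{ss:def}, compute its differential in
\S\ref{ss:inf}, and prove the main theorem in \S\ref{ss:main}.

\subsection{Definitions}\label{ss:def}

The definitions in this part are those of \cite[\S4.1]{langlais}. On $H=V\oplus V^*$
consider the involution $\iota(u+\alpha)=u-\alpha$ and the symmetric form
$B(u+\alpha,u'+\alpha')=\alpha'(u)+\alpha(u')$. Thus $B=Q(\iota\,\cdot,\cdot)$, where
$Q$ is the natural symplectic form. The period domain $\Dom$ consists of the
$B$-orthogonal splittings $H=H^{(3)}\oplus H^{(2)}\oplus H^{(1)}\oplus H^{(0)}$ such
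that $\iota H^{(p)}=H^{(3-p)}$, $\dim H^{(3)}=1$, and $(-1)^{p+1}B$ is positive definite
on $H^{(p)}$.

Such a splitting amounts to a line $\ell\subset V$ and an inner product $q$ on $V$,
through
\[
  H^{(3)}=(1+q)\ell,\quad H^{(2)}=(1-q)\ell^\perp,\quad
  H^{(1)}=(1+q)\ell^\perp,\quad H^{(0)}=(1-q)\ell .
\]
Indeed, $H^{(3)}\oplus H^{(1)}$ is $B$-positive and of half dimension, so it is the
graph of a map $q:V\to V^*$. It is orthogonal to its image under $\iota$ exactly when
$q$ is symmetric, and $B$ then restricts to $2q$ on it. We therefore write points of
$\Dom$ as pairs $(\ell,q)$. The \emph{period map} assigns to $\varphi$ the four spaces
of classes $[\eta]\pm[*\eta]$, with $\eta$ harmonic of type $1$ or $27$. In the notation
of Section \ref{s:background}, it is
\[
  \Phi=(\R x,\;q)=(\R x,\;e^{-\F/3}\G).
\]

The group $GL(V)$ acts transitively on $\Dom$ by
$g(\ell,q)=(g\ell,q(g^{-1}\cdot,g^{-1}\cdot))$. Write $a^\sharp$ for the vector field
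generated by $a\in\End(V)$. At a point $(\ell,q)$, give $\End(V)$ the inner product
$\tr(ab^*)$, where $b^*$ is the $q$-adjoint, and let $\pr$ be the orthogonal projection
whose kernel is the isotropy algebra. The invariant metric $g_\Dom$ is defined by
$|a^\sharp|=|\pr a|$.

The isotropy algebra consists of skew endomorphisms. So if $a$ is self-adjoint at a
point, then $\pr a=a$, and $a$ is determined by the value of $a^\sharp$ there. Tangent
vectors of this form are called \emph{horizontal}. They are called \emph{transverse} if
in addition $a\ell\subset\ell^\perp$.

\subsection{Infinitesimal variations}\label{ss:inf}

\begin{prop}\label{prop:diff}
Let $A_X=-K_X+\frac16d\F(X)\Id$. Then $d\Phi(X)=A_X^\sharp$, and the map
$X\mapsto A_Xx$ is injective. In particular, $\Phi$ is a horizontal immersion, and it is
transverse on $\M_1$.
\end{prop}

\begin{proof}
The endomorphism $A_X$ is self-adjoint. From $q=e^{-\F/3}\G$ and $K_Xx=-X$ we get
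\[
  D_Xq=-2q(A_X\cdot,\cdot),\qquad A_Xx=X+\tfrac16d\F(X)\,x\equiv D_Xx \pmod{\R x}.
\]
These two equations say that $d\Phi(X)=A_X^\sharp$. If $A_Xx=0$, then $X$ is a multiple
of $x$. But $A_xx=(1-\frac76)x\ne0$, so $X=0$. Finally, if $X$ is tangent to $\M_1$,
then $d\F(X)=-\G(x,X)=0$, so $A_Xx=X$ is orthogonal to $x$.
\end{proof}

\begin{rem}
This also gives the explicit formulas of \cite[Th.~4.4]{langlais}. A self-adjoint $a$
acts on $H$ by $(1\pm q)u\mapsto(1\mp q)au$. Let $X$ be tangent to $\M_1$, let
$u\perp x$, and let $\pi$ be the orthogonal projection onto $x^\perp$. The maps
$H^{(p)}\to H/(H^{(3)}\oplus\dots\oplus H^{(p)})$ representing $d\Phi(X)$ are then, for
$p=3,2,1$,
\begin{gather*}
  (1+q)x\mapsto(1-q)X,\qquad (1-q)u\mapsto(1+q)\pi A_Xu,\\
  (1+q)u\mapsto\tfrac17\G(X,u)\,(1-q)x .
\end{gather*}
By \eqref{eq:third}, $A_Xu$ is the class of the harmonic part of $h_X\cdot\eta_u$.
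\end{rem}

\subsection{When $\Phi$ is totally geodesic}\label{ss:main}

\begin{thm}[{\cite[Th.~4.9]{langlais}}]\label{thm:main}
The immersion $\Phi:\M\to\Dom$ is totally geodesic if and only if $\nabla\Xi=0$. In that
case $\G$ and $\Phi^*g_\Dom$ have the same Levi-Civita connection, and $(\M,\G)$ is
locally symmetric with nonpositive sectional curvature.
\end{thm}

Here totally geodesic means that the second fundamental form $\mathrm{II}$ of the
immersion vanishes. We need just one fact about the Levi-Civita connection
$\overline\nabla$ of $g_\Dom$.

\begin{lem}\label{lem:acc}
Let $\gamma$ be a curve in $\Dom$ with $\dot\gamma(t)=a(t)^\sharp$, where
$a(t)\in\End(V)$ is self-adjoint at $\gamma(t)$. Then
$\overline\nabla_t\dot\gamma=\dot a^\sharp$.
\end{lem}

\begin{proof}
Fix $t$ and write $a=a(t)$, $P=\gamma(t)$. By the Leibniz rule,
$\overline\nabla_t\dot\gamma=\dot a^\sharp+\overline\nabla_{a^\sharp}a^\sharp$ at $P$.
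Since $a^\sharp$ is a Killing field, the last term is
$-\frac12\operatorname{grad}|a^\sharp|^2$. For $b\in\End(V)$, invariance of the metric
gives
\[
  \tfrac{d}{ds}\big|_0|a^\sharp|^2(e^{sb}P)
  =\tfrac{d}{ds}\big|_0\,|\pr(e^{-sb}ae^{sb})|_P^2=2\tr(a[a,b])=0 ,
\]
so this gradient vanishes at $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be a geodesic of $\G$ and put $a=A_{\dot c}$. Since $a$ differs from
$-K_{\dot c}$ by a scalar, the two commute. Since $\dot c$ and $d\F$ are parallel,
\[
  \dot a=\dot a+[K_{\dot c},a]=\nabla_ta=-(\nabla_{\dot c}K)_{\dot c}.
\]
By Proposition \ref{prop:diff} and Lemma \ref{lem:acc}, the curve $\gamma=\Phi\circ c$
therefore has acceleration
\begin{equation}\label{eq:key}
  \overline\nabla_t\dot\gamma=-\bigl((\nabla_{\dot c}K)_{\dot c}\bigr)^\sharp .
\end{equation}

Suppose that $\nabla\Xi=0$. By \eqref{eq:key}, $\Phi$ sends every geodesic of $\G$ to a
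geodesic of $\Dom$. Hence $\Phi$ is totally geodesic, and $\G$ and $\Phi^*g_\Dom$ have
the same parametrised geodesics. Their Levi-Civita connections are torsion-free, so they
coincide. The statements about curvature are Proposition \ref{prop:curv}.

Conversely, suppose that $\mathrm{II}=0$. Take any tangent vector $X$ and choose $c$ with
$\dot c(0)=X$. The normal part of \eqref{eq:key} at $t=0$ is $\mathrm{II}(X,X)=0$, so
this acceleration equals $d\Phi(Y)=A_Y^\sharp$ for some $Y$. Both endomorphisms being
self-adjoint, we have
\[
  A_Y=-(\nabla_XK)_X .
\]
The right side annihilates $x$ by Lemma \ref{lem:basic}(i), so $Y=0$ by Proposition
\ref{prop:diff}. Thus $(\nabla_X\Xi)(X,\cdot,\cdot)=0$ for all $X$. As $\nabla\Xi$ is
symmetric, it vanishes.
\end{proof}

\subsection{Further comments}

The proof works one point at a time: $\mathrm{II}$ vanishes at a point of $\M$ if and
only if $\nabla\Xi$ does. By Theorem \ref{thm:fourth}, this happens exactly when all the
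sums $\E_{abcd}+\E_{cabd}+\E_{cbad}$ vanish there.

When $\nabla\Xi=0$, the same commutation shows that $K_{\dot c}$ is a constant
endomorphism of $V$ along each geodesic $c$. Since $\dot x=-K_{\dot c}\,x$, the geodesic
with initial velocity $X$ satisfies
\[
  [\varphi_t]=e^{-tK_X}[\varphi_0]
\]
for as long as it exists. This is consistent with the work of Hildebrand
\cite{hildebrand}, who identifies convex potentials with parallel first and third
derivatives, locally, with the logarithmic barriers of symmetric cones.

\end{document}
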